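\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}

\title{Sharp bounds for the chromatic zeros of bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the zeros of the chromatic polynomial of a $k$-uniform hypergraph of maximum degree $\Delta$ can be. For fixed $k\ge3$ and $\Delta\to\infty$, the supremum of their moduli is
\[
\frac{\Delta}{(k-2)\log\Delta-k\log\log\Delta+O(1)}.
\]
The best previous upper bound was $8ek\Delta$. We also show that the bound $6.91\Delta$ holds for all hypergraphs, whatever their edge sizes, and that real zeros already reach order $\Delta/\log\Delta$, although integer zeros are $O(\Delta^{1/(k-1)})$.

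The upper bounds come from an induction that contracts vertices into one colour class and tracks the shrinking edges with a potential function. The lower bounds come from a hypergraph version of the complete bipartite graph.
\end{abstract}

\section{Introduction}
A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a family $E$ of subsets of $V$, each of size at least two. It is \emph{$k$-uniform} if all edges have size $k$. The \emph{degree} of a vertex is the number of edges containing it. A colouring of $V$ is \emph{proper} if no edge is monochromatic. By inclusion--exclusion, the number of proper colourings with $q$ colours is
\[
P_H(q)=\sum_{F\subseteq E}(-1)^{|F|}q^{c(F)},
\]
where $c(F)$ counts the components of $(V,F)$. This monic polynomial is the \emph{chromatic polynomial} of $H$, and its complex zeros are the \emph{chromatic zeros} of $H$.

Sokal~\cite{Sok01} proved that the chromatic zeros of a graph of maximum degree $\Delta$ have modulus less than $7.97\Delta$, answering questions from~\cite{BDS,BRW}. The constant was lowered to $6.91$ by Fern\'andez and Procacci~\cite{FP}, to $5.94$ by Jenssen, Patel and Regts~\cite{JPR}, and to $4.25$ by Bencs and Regts~\cite{BR}. Complete graphs show that linear growth in $\Delta$ is necessary.

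Much less is known for hypergraphs, whose zeros can behave quite differently. For instance, Zhang and Dong~\cite{ZD} showed that their real chromatic zeros are dense in the whole real line. Fadnavis~\cite{Fad} proved that the chromatic zeros of a $k$-uniform hypergraph of maximum degree $\Delta$ have modulus at most $8ek\Delta$, and to our knowledge this has not been improved. In the other direction, the largest integer zero is $O(\Delta^{1/(k-1)})$ by the local lemma~\cite{EL}. This leaves open both the true order of growth in $\Delta$ and whether any dependence on the edge size is needed. For the independence polynomial, zero-free discs that do not depend on the edge size were found by Galvin, McKinley, Perkins, Sarantis and Tetali~\cite{GMPST} and by Bencs and Buys~\cite{BB}.

We settle both questions for the chromatic polynomial. Let $\rho_k(\Delta)$ be the supremum of the moduli of the chromatic zeros of hypergraphs with maximum degree at most $\Delta$ in which every edge has size at least $k$. Our first result extends Sokal's theorem to all hypergraphs.

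\begin{theorem}\label{thm:all}
For every $\Delta\ge1$ we have $\rho_2(\Delta)\le 6.91\Delta$.
\end{theorem}

For graphs this is the bound of~\cite{FP}; what is new is that the edge sizes are arbitrary. If there are no edges of size two, the growth is sublinear and larger edges give a better bound. All logarithms are natural.

\begin{theorem}\label{thm:upper}
There is an absolute constant $s_0$ such that, if $k\ge3$ and $s:=\Delta/(k-2)\ge s_0$, then
\[
\rho_k(\Delta)\le\frac{\Delta}{(k-2)(\log s-7)-k\log\log s}.
\]
\end{theorem}

Since $\rho_k(\Delta)$ is nondecreasing in $\Delta$, it follows that $\rho_k(\Delta)$ is bounded by an absolute constant when $\Delta\le k$. For fixed $k$, both growing terms in the denominator are best possible. This is our main result.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. As $\Delta\to\infty$,
\[
\rho_k(\Delta)=\frac{\Delta}{(k-2)\log\Delta-k\log\log\Delta+O_k(1)}.
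\]
The same formula holds if the supremum is restricted to $k$-uniform hypergraphs.
\end{theorem}

For graphs, Sokal conjectured that no real chromatic zero exceeds $\Delta$, the largest possible integer zero; see~\cite[Section 9]{Sok05}. For hypergraphs the corresponding statement fails by a power of $\Delta$. Let $W$ be the principal branch of the Lambert function, so that $W(x)e^{W(x)}=x$ and $W(1/e)=0.278\ldots$.

\begin{theorem}\label{thm:real}
Fix $k\ge3$. As $\Delta\to\infty$, there are $k$-uniform hypergraphs of maximum degree at most $\Delta$ with a real chromatic zero that is at least
\[
\bigl(W(1/e)-o(1)\bigr)\frac{\Delta}{(k-2)\log\Delta}.
\]
\end{theorem}

Thus the largest real zero has order exactly $\Delta/\log\Delta$.

\subsection{Approach}
We compare the chromatic polynomials of $H$ and $H-v$ by giving $v$ colour $1$. Each edge through $v$ then leaves behind a \emph{forbidden set}, which must not be coloured entirely with colour $1$. Giving colour $1$ to further vertices shrinks these sets and creates new ones. A term vanishes as soon as some forbidden set becomes empty, which is the cancellation behind Whitney's Broken Circuit Theorem. An induction on ratios in which edges are contracted into one vertex of unbounded degree was used in~\cite[Section 4]{JPR} for the forest generating function, and we use this device too.

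Small forbidden sets have a larger effect than large ones, so we give each set a weight depending on its size and bound the ratios in terms of the total weight. The difficulty is that one vertex may lie in many forbidden sets, so that colouring it raises the total weight sharply. We therefore use two recursions. If every vertex lies in few forbidden sets, we apply deletion--contraction to one set. Otherwise we ask whether a vertex lying in many sets has colour $1$. If it does not, all those sets disappear, and the weight released pays for the other branch. The two recursions are colouring analogues of identities used for independent sets in~\cite{GMPST}.

For Theorem~\ref{thm:main} we need a matching example. We show that, if a suitable hypergraph had no zero in a certain disc, then $W$ would extend holomorphically through its branch point. Theorem~\ref{thm:real} uses the same family. For the independence polynomial, an example of Samotij~\cite[Proposition 2]{GMPST} gives zeros at the reciprocal scale $\log\Delta/\Delta$ when $k$ is odd.

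Section~\ref{sec:prelim} contains the recursions and the examples. Section~\ref{sec:upper} proves Theorems~\ref{thm:all} and~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:main} and~\ref{thm:real}. Section~\ref{sec:remarks} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}
\subsection{Colourings with forbidden sets}
Fix a hypergraph $H=(V,E)$. For $U\subseteq V$, let $H[U]$ be the hypergraph on $U$ formed by the edges contained in $U$. Let $\cA$ be a finite multiset of subsets of $U$. We write $Z(U,\cA)$ for the number of proper $q$-colourings of $H[U]$ in which every $A\in\cA$ contains a vertex whose colour is not $1$. By inclusion--exclusion this is a polynomial in $q$. It is identically zero if $\emptyset\in\cA$. When there are no forbidden sets we write $Z(U)=P_{H[U]}(q)$.

For $T\subseteq U$ and $w\in U$ define the multisets
\begin{align*}
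\cA/T&=\{A\setminus T:A\in\cA\}\cup\{e\setminus T: e\in E,\ e\subseteq U,\ e\cap T\ne\emptyset\},\\
\cA_w&=\{A\in\cA:w\notin A\}\cup\{\{w\}\}.
\end{align*}
We abbreviate $\cA/\{w\}$ to $\cA/w$, and write $\cA-A$ for $\cA$ with one copy of $A$ removed.

\begin{lemma}\label{lem:rec}
For $w\in U$ and $A\in\cA$ we have the polynomial identities
\begin{align}
Z(U)&=q\,Z(U-w,\emptyset/w),\label{eq:start}\\
Z(U,\cA)&=Z(U,\cA-A)-Z\bigl(U\setminus A,(\cA-A)/A\bigr),\label{eq:set}\\
Z(U,\cA)&=Z(U,\cA_w)+Z(U-w,\cA/w).\label{eq:vertex}
\end{align}
\end{lemma}
\begin{proof}
It suffices to consider positive integers $q$. Among the colourings counted by $Z(U,\cA)$, exactly $Z(U\setminus T,\cA/T)$ give colour $1$ to all of $T$. Identity~\eqref{eq:start} follows by symmetry of the colours. Identity~\eqref{eq:set} removes the colourings that violate only the constraint $A$. For~\eqref{eq:vertex}, note that if $w$ does not have colour $1$, then every forbidden set containing $w$ is satisfied.
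\end{proof}

Suppose that $H$ has maximum degree at most $\Delta$. Call $\cA$ \emph{admissible on $U$} if, for every $w\in U$, the degree of $w$ in $H[U]$ plus the number of members of $\cA$ containing $w$ is at most $\Delta$. If $\cA$ is admissible on $U$, then so is $\cA-A$, and $\cA/T$ is admissible on $U\setminus T$. Moreover $\cA_w$ is admissible on $U$ provided that some member of $\cA$ contains $w$.

\subsection{A bipartite construction}
Fix $k\ge3$. Let $B(m,n)$ consist of $m$ disjoint sets of size $k-1$, called \emph{kernels}, and $n$ further vertices, called \emph{leaves}. Its edges are all sets formed by one kernel and one leaf. It is $k$-uniform and has maximum degree at most $\max(m,n)$. Write $P_{m,n}$ for its chromatic polynomial. Put $a=q^{k-1}-q$ and $(q)_j=q(q-1)\cdots(q-j+1)$, and let $S(i,j)$ denote the Stirling numbers of the second kind.

\begin{lemma}\label{lem:B}
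We have
\begin{equation}\label{eq:B1}
P_{m,n}(q)=\sum_{i=0}^m\binom mi a^{m-i}G_i,\qquad\text{where } G_i=\sum_{j=0}^iS(i,j)(q)_j(q-j)^n.
\end{equation}
If $Y_j$ is a sum of $j$ independent uniform random variables on $[0,1]$, then
\begin{equation}\label{eq:B2}
P_{m,n}(q)=\sum_{j=0}^m\binom mj\,\mathbb{E}\bigl[(a+Y_j)^{m-j}\bigr]\,(q)_j\,(q-j)^n.
\end{equation}
\end{lemma}
\begin{proof}
Choose the $i$ monochromatic kernels. Each other kernel has $a$ colourings. If the monochromatic kernels use $j$ distinct colours, then each leaf has $q-j$ choices. This gives~\eqref{eq:B1}. The exponential generating function of $S(\cdot,j)$ is $(e^x-1)^j/j!=x^j\,\mathbb{E}[e^{xY_j}]/j!$, so $S(j+r,j)=\binom{j+r}{j}\mathbb{E}[Y_j^r]$. Substituting this and using $\binom m{j+r}\binom{j+r}j=\binom mj\binom{m-j}r$ gives~\eqref{eq:B2}.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}
Both upper bounds follow from one criterion, in which $\varphi_j$ is the weight of a forbidden set of size $j$ and $D$ is the threshold between the two recursions.

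\begin{theorem}\label{thm:criterion}
Let $k\ge2$, $\Delta\ge1$ and $D\ge2$ be integers, and let $y>0$. Let $\varphi_1\ge\varphi_2\ge\cdots$ satisfy $\varphi_j=\tau>0$ for all $j\ge k-1$, and suppose that $t:=\Delta\tau<\log2$. Put
\[
\eta=\max_{j\ge2}(\varphi_{j-1}-\varphi_j),\qquad
\psi_j=j\Delta\max_{1\le i\le j}\frac{\varphi_{\max(k-i,1)}}{i}.
\]
Assume that
\begin{align}
y^j\exp(\psi_j+jD\eta)&\le\varphi_j&&\text{for all }j\ge1,\label{eq:C1}\\
\exp(\varphi_1-d\varphi_j)+y\exp\bigl(t+d(\varphi_{j-1}-\varphi_j)\bigr)&\le1&&\text{for all }j\ge2,\ D\le d\le\Delta.\label{eq:C2}
\end{align}
If $H$ has maximum degree at most $\Delta$ and all its edges have size at least $k$, then $P_H(q)\ne0$ whenever $|q|\,y\,(2-e^t)\ge1$.
\end{theorem}

\begin{proof}
Fix such $H$ and $q$. For a multiset $\cA$ of nonempty sets put $\Phi(\cA)=\sum_{A\in\cA}\varphi_{|A|}$. The theorem is the case $U=V$ of the following claim.

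\begin{claim}
For every $U\subseteq V$:
\begin{itemize}
\item[(i)] $Z(U)\ne0$, and $|Z(U-w)|\le y|Z(U)|$ for all $w\in U$;
\item[(ii)] if $\cA$ is admissible on $U$ and $\emptyset\notin\cA$, then $|Z(U,\cA)/Z(U)-1|\le e^{\Phi(\cA)}-1$.
\end{itemize}
\end{claim}

We use induction on $|U|$. The case $U=\emptyset$ is trivial, so let $w\in U$. The multiset $\emptyset/w$ has at most $\Delta$ members, each of size at least $k-1$, and hence $\Phi(\emptyset/w)\le t$. By~\eqref{eq:start} and by (ii) for $U-w$,
\[
|Z(U)|\ge|q|(2-e^t)|Z(U-w)|\ge|Z(U-w)|/y>0.
\]
This proves (i). Now let $T\subseteq U$ be nonempty and let $\cB$ be admissible on $U\setminus T$. If $\emptyset\in\cB$ then $Z(U\setminus T,\cB)=0$. Otherwise, applying (ii) to $U\setminus T$ and then (i) once for each vertex of $T$ gives
\begin{equation}\label{eq:contract}
|Z(U\setminus T,\cB)|\le y^{|T|}e^{\Phi(\cB)}|Z(U)|.
\end{equation}

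We prove (ii) by a second induction, on the number of members of $\cA$. There is nothing to prove if it has none. Write $\Phi=\Phi(\cA)$ and $R=|Z(U,\cA)/Z(U)-1|$.

\smallskip
\emph{Case 1: every vertex lies in fewer than $D$ members of $\cA$.}
Choose $A\in\cA$, and put $j=|A|$ and $\cB=(\cA-A)/A$. Suppose first that $\emptyset\notin\cB$. A member of $\cA-A$ that meets $A$ in $i$ vertices gains weight at most $i\eta$ on passing to $\cB$, and these numbers $i$ sum to at most $jD$. An edge of $H[U]$ that meets $A$ in $i\ge1$ vertices contributes a set of size at least $\max(k-i,1)$. This set has weight at most $i\psi_j/(j\Delta)$, and these numbers $i$ sum to at most $j\Delta$. Therefore
\[
\Phi(\cB)\le\Phi-\varphi_j+jD\eta+\psi_j.
\]
By~\eqref{eq:set}, the second induction, \eqref{eq:contract} and~\eqref{eq:C1},
\[
R\le e^{\Phi-\varphi_j}-1+e^{\Phi-\varphi_j}\,y^je^{\psi_j+jD\eta}\le e^{\Phi-\varphi_j}(1+\varphi_j)-1\le e^\Phi-1.
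\]
If $\emptyset\in\cB$, the last term of~\eqref{eq:set} vanishes and the same bound holds.

\smallskip
\emph{Case 2: some vertex $w$ lies in $d\ge D$ members of $\cA$.}
Admissibility gives $d\le\Delta$. Since $d\ge2$, the multiset $\cA_w$ has fewer members than $\cA$. If $\{w\}\in\cA$, then the last term of~\eqref{eq:vertex} vanishes and $\Phi(\cA_w)\le\Phi$, so we are done by induction. Otherwise the members containing $w$ have sizes $j_1,\dots,j_d\ge2$, and
\[
\Phi(\cA_w)=\Phi+\varphi_1-\sum_{r=1}^d\varphi_{j_r},\qquad
\Phi(\cA/w)\le\Phi+t+\sum_{r=1}^d(\varphi_{j_r-1}-\varphi_{j_r}).
\]
By~\eqref{eq:vertex}, the second induction, \eqref{eq:contract} and convexity of the exponential function,
\begin{align*}
R+1&\le e^{\Phi(\cA_w)}+ye^{\Phi(\cA/w)}\\
&\le\frac{e^\Phi}{d}\sum_{r=1}^d\Bigl(\exp(\varphi_1-d\varphi_{j_r})+y\exp\bigl(t+d(\varphi_{j_r-1}-\varphi_{j_r})\bigr)\Bigr).
\end{align*}
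This is at most $e^\Phi$ by~\eqref{eq:C2}, which completes both inductions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $k=2$, $t=0.315$, $\tau=t/\Delta$, $y=\tau e^{-t}$ and $D=\Delta+1$. Then $\eta=0$ and $\psi_j=jt$. Condition~\eqref{eq:C1} reads $\tau^j\le\tau$, and~\eqref{eq:C2} is vacuous. Finally,
\[
\Delta y(2-e^t)=t(2e^{-t}-1)>0.14476>1/6.91.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We assume throughout that $s$ exceeds a sufficiently large absolute constant. Put
\[
\ell=\log s,\qquad \Lambda=\ell-\log\ell-3,\qquad \delta=2\log\ell,\qquad t=1/\ell,\qquad \tau=t/\Delta.
\]
Let $\varphi_j=\tau$ for $j\ge k-1$, and let
\[
\varphi_{k-i}=\frac{(i-1)\Lambda-\delta}{\Delta}\quad(2\le i\le k-1),\qquad
y=\varphi_1e^{-2t},\qquad D=\lceil3\varphi_1/\tau\rceil.
\]
The sequence $\varphi_j$ is nonincreasing and $\eta\le\Lambda/\Delta$. Also
\begin{equation}\label{eq:small}
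\varphi_1\le\frac{(k-2)\ell}{\Delta}=\frac\ell s\le\frac t2,\qquad
\omega:=\varphi_1e^\Lambda\le e^{-3},\qquad
D\eta\le\frac{4\varphi_1\Lambda}{t}\le t.
\end{equation}

We first check~\eqref{eq:C1}; call its left-hand side $L_j$. The quotient $\varphi_{\max(k-i,1)}/i$ increases with $i$ up to $i=k-1$ and decreases afterwards. Hence
\[
\psi_1=t,\qquad \psi_j=(j-1)\Lambda-\delta\quad(2\le j\le k-1),\qquad \psi_j=\frac{j\,\psi_{k-1}}{k-1}\quad(j\ge k).
\]
By~\eqref{eq:small} we have $L_1\le\varphi_1$, and for $2\le j\le k-1$ we have
\[
L_j\le\varphi_1^je^{\psi_j}=\varphi_1\omega^{j-1}\ell^{-2}\le(k-2)\omega^{j-1}\tau.
\]
If $2\le j\le k-2$, then $k-2\le j(k-1-j)$ and $j\omega^{j-1}\le1$, so $L_j\le(k-1-j)\tau\le\varphi_j$. For $j=k-1$ we get $L_{k-1}\le(k-2)\omega^{k-2}\tau\le\tau$. For $j\ge k$ we get $L_j=L_{k-1}^{j/(k-1)}\le\tau$.

The left-hand side of~\eqref{eq:C2} is convex in $d$, so it is enough to check $d=D$ and $d=\Delta$.
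\begin{itemize}
\item If $d=D$, its two terms are at most $e^{-2\varphi_1}\le1-\varphi_1$ and $ye^{2t}=\varphi_1$.
\item If $d=\Delta$ and $j\ge k-1$, they are at most $e^{-t/2}\le1-t/4$ and $\varphi_1e^{\Lambda-\delta}=\omega/\ell^2\le t/4$.
\item If $d=\Delta$ and $2\le j\le k-2$, they are at most $e^{1-\Lambda+\delta}\le1/2$ and $\omega\le1/2$.
\end{itemize}
Thus Theorem~\ref{thm:criterion} applies. Since $y(2-e^t)\ge\varphi_1(1-4t)$ and $\Delta\varphi_1t\le k-2$,
\[
\Delta y(2-e^t)\ge(k-2)\Lambda-\delta-4(k-2)=(k-2)(\ell-7)-k\log\ell.\qedhere
\]
\end{proof}

\begin{remark}
For odd $k$, a single kernel shows that the leading term of Theorem~\ref{thm:upper} is sharp uniformly in $k$. Indeed $P_{1,\Delta}(q)=aq^\Delta+q(q-1)^\Delta$ vanishes at $q=-x$ when $(1+1/x)^\Delta=1+x^{k-2}$, and this equation gives $x=(1+o(1))s/\log s$ as $s\to\infty$. For fixed $k$ this zero has coefficient $k-2$ in front of $\log\log\Delta$, so many kernels are needed to obtain the coefficient $k$.
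\end{remark}

\section{The lower bounds}\label{sec:lower}
In this section $k\ge3$ is fixed, $\Delta\to\infty$, and implied constants may depend on $k$.

\subsection{Complex zeros}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, define $\lambda>0$ by $\lambda^ke^\lambda=\Delta^{k-2}$, so that
\[
\lambda=(k-2)\log\Delta-k\log\log\Delta+O(1).
\]
For $|\zeta|\le4$ put
\[
z=\frac1q=-\frac{\lambda+\ii\pi k+\zeta}{\Delta},\qquad F(\zeta)=z^{k\Delta}P_{\Delta,\Delta}(q).
\]
It suffices to show that, for all large $\Delta$, the function $F$ has a zero in the disc $\mathcal D=\{|\zeta|<4\}$. All estimates below are uniform in $\zeta$.

Put $N=\Delta/\lambda^2$ and $\theta=z^{k-2}$. The choice of $\lambda$ gives
\begin{equation}\label{eq:scale}
\Delta\theta e^{-\Delta z}=(1+o(1))Ne^\zeta,\qquad \Delta z^2=\frac{1+o(1)}{N},\qquad N|z|=O(1/\lambda).
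\end{equation}
By~\eqref{eq:B2} we have $F=\sum_{j=0}^\Delta\gamma_jT_j$, where
\[
T_j=\binom\Delta j\theta^j(1-\theta)^{\Delta-j}(1-jz)^\Delta\prod_{i<j}(1-iz),\qquad
\gamma_j=\mathbb{E}\bigl[(1+Y_j/a)^{\Delta-j}\bigr].
\]

\smallskip
\emph{Step 1: the size of the terms.}
We have $|a|\ge(1-o(1))\Delta N$, so $|\gamma_j|\le e^j$ for all $j$. Also $\Delta|\theta|=O(\lambda)$ and $\Delta|\theta|e^{\Delta|z|}=O(N)$. Using $j!\ge(j/e)^j$, we find a constant $C$ such that, for $j\ge1$,
\[
|\gamma_jT_j|\le e^{O(\lambda)}\left(\frac{CN(1+j|z|)}{j}\right)^j.
\]
Fix $K=\max(4C,5)$. By~\eqref{eq:scale}, the terms with $j>KN$ are at most $e^{O(\lambda)}2^{-j}$, so together they contribute $o(1)$ to $F$.

From now on let $j\le KN$, so that $jz=O(1/\lambda)$. The random variable $\Delta Y_j/a$ is uniformly bounded and has variance $O(1/N)$, while $Y_j/a=O(1/\Delta)$. It follows that
\begin{equation}\label{eq:gamma}
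\gamma_j=\exp\left(\frac{\Delta j}{2a}+o(1)\right),\qquad\text{where }\frac{\Delta}{2a}=O(1/N).
\end{equation}
The ratio of consecutive terms is
\[
r_j:=\frac{T_{j+1}}{T_j}=\frac{\Delta-j}{j+1}\cdot\frac{\theta}{1-\theta}\cdot(1-jz)\left(1-\frac{z}{1-jz}\right)^{\Delta}.
\]
The logarithm of the last factor is $-\Delta z-j\Delta z^2+o(1)$. Its derivative with respect to $j$ is
\[
-\frac{\Delta z^2}{(1-jz)(1-(j+1)z)}=-\frac{1+o(1)}{N}.
\]
Since $|z|=o(1/N)$, we obtain from~\eqref{eq:scale} that
\begin{align}
r_j&=\frac{N}{j+1}\exp\left(\zeta-\frac jN+o(1)\right),\label{eq:ratio}\\
\log\frac{r_j}{r_{j-1}}&=-\log\left(1+\frac1j\right)-\frac{1+o(1)}{N}\qquad(j\ge1).\label{eq:second}
\end{align}
We have $\log|T_0|=O(\lambda)$. Hence~\eqref{eq:gamma}, \eqref{eq:ratio} and Stirling's formula give, for $j=uN$,
\begin{equation}\label{eq:term}
\frac1N\log|\gamma_jT_j|=u\re\zeta+u-u\log u-\frac{u^2}2+o(1).
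\end{equation}
For real $\xi$ define
\[
f(\xi)=\max_{u\ge0}\left(u\xi+u-u\log u-\frac{u^2}{2}\right).
\]
The maximum is attained at $u=W(e^\xi)$, so $f>0$ and $f'(\xi)=W(e^\xi)$. Summing over $j$ gives
\begin{equation}\label{eq:Fupper}
\frac1N\log|F(\zeta)|\le f(\re\zeta)+o(1).
\end{equation}

\smallskip
\emph{Step 2: equality near the real axis.}
Fix $\xi\in(-4,4)$, and put $u=W(e^\xi)\in(0,4)$ and $j_0=\lfloor uN\rfloor$. By~\eqref{eq:ratio}, the holomorphic function $r_{j_0}$ of $\zeta$ converges uniformly to $e^{\zeta-\xi}$. By Hurwitz's theorem there are points $\zeta_\Delta\to\xi$ at which $r_{j_0}=1$. We evaluate everything at $\zeta_\Delta$.

Summing~\eqref{eq:second} twice shows that
\[
|T_{j_0+l}/T_{j_0}|\le\exp\left(-\frac{|l|(|l|-1)}{4N}\right)\qquad\text{whenever }0\le j_0+l\le KN.
\]
For $l=O(\sqrt N)$ it gives more precisely
\[
T_{j_0+l}/T_{j_0}=\exp\left(-\frac{(1+1/u)\,l^2}{2N}+o(1)\right).
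\]
By~\eqref{eq:gamma}, the quotient $\gamma_{j_0+l}/\gamma_{j_0}$ is bounded in the first range and tends to $1$ in the second. Dominated convergence now yields
\[
\sum_{j\le KN}\gamma_jT_j=(1+o(1))\,\gamma_{j_0}T_{j_0}\sqrt{\frac{2\pi N}{1+1/u}}.
\]
Together with~\eqref{eq:term} and the bound on the terms with $j>KN$, this shows that
\begin{equation}\label{eq:Flower}
\frac1N\log|F(\zeta_\Delta)|\to f(\xi).
\end{equation}

\smallskip
\emph{Step 3: a zero.}
Suppose that $F$ has no zero in $\mathcal D$ for infinitely many $\Delta$. For these $\Delta$ the functions $N^{-1}\log|F|$ are harmonic on $\mathcal D$. They are uniformly bounded above by~\eqref{eq:Fupper}, and they are bounded at the points $\zeta_\Delta$ by~\eqref{eq:Flower}. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $h$ on $\mathcal D$. It satisfies $h(\zeta)\le f(\re\zeta)$, with equality for real $\zeta$.

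At a real point $\xi$, the derivative of $h$ in the imaginary direction therefore vanishes, and its derivative in the real direction is $f'(\xi)$. So the holomorphic function $g=2\,\partial h/\partial\zeta$ satisfies $g(\xi)=W(e^\xi)$ on $(-4,4)$. By the identity theorem,
\begin{equation}\label{eq:lambert}
g(\zeta)e^{g(\zeta)}=e^\zeta\qquad\text{for all }\zeta\in\mathcal D.
\end{equation}
Since $W$ is holomorphic on $\{|x|<1/e\}$, we also have $g(\zeta)=W(e^\zeta)$ on the convex set $\mathcal D\cap\{\re\zeta<-1\}$. The point $\zeta_*=-1+\ii\pi$ lies in $\mathcal D$, and $W(x)\to-1$ as $x\downarrow-1/e$. Hence $g(\zeta_*)=-1$. Differentiating~\eqref{eq:lambert} gives $(1+g)e^gg'=e^\zeta$, which at $\zeta_*$ reads $0=-1/e$. This contradiction completes the proof.
\end{proof}

\subsection{Real zeros}
For non-integer $q$, the term $j=m$ of~\eqref{eq:B2} can be very large. We show that this is incompatible with all the polynomials $P_{i,n}$ being positive at $q$.

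\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $v=W(1/e)$, so that $\log(1/v)=1+v$. Fix $\varepsilon\in(0,1)$ and let
\[
Q=\left\lfloor\frac{(1-\varepsilon)v\Delta}{(k-2)\log\Delta}\right\rfloor,\qquad q=Q-\frac12,\qquad m=\left\lceil\left(1+\frac1v\right)q\right\rceil,\qquad n=\Delta-m.
\]
Chromatic polynomials are monic. It is therefore enough to show, for large $\Delta$, that $P_{i,l}(q)\le0$ for some $i\le m$ and $l\le\Delta$. Suppose instead that all these values are positive.

We first bound $P_{i,n}(q)$ from above for $i\le m$. By~\eqref{eq:B2} we can write
\[
P_{i,l}(q)=\sum_{j=0}^i\alpha_{i,j}(q-j)^l
\]
with coefficients $\alpha_{i,j}$ that do not depend on $l$. For $j<q$ these coefficients are nonnegative, and they do not decrease when $q$ is replaced by $Q$. At the integer $Q$ all coefficients are nonnegative and their sum is $P_{i,0}(Q)=Q^{(k-1)i}$. Hence $\sum_{j<q}\alpha_{i,j}\le Q^{(k-1)i}$.

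Consider the polynomial
\[
R(x)=\prod_{j=Q}^m\left(1+\frac{x}{j-q}\right)=\sum_lb_lx^l.
\]
It has degree at most $m$, its coefficients are nonnegative, and $b_0=1$. It vanishes at $q-j$ for $Q\le j\le m$, and $R(q)\le2Q\binom mQ=e^{O(m)}$. By our positivity assumption,
\begin{equation}\label{eq:posbound}
0<P_{i,n}(q)\le\sum_lb_lP_{i,n+l}(q)=\sum_{j<q}\alpha_{i,j}(q-j)^nR(q-j)\le Q^{(k-1)i}q^ne^{O(m)}.
\end{equation}

Next we invert~\eqref{eq:B1}. Binomial inversion and~\eqref{eq:posbound} give, for $i\le m$,
\[
|G_i|=\left|\sum_{r=0}^i\binom ir(-a)^{i-r}P_{r,n}(q)\right|\le(2Q^{k-1})^iq^ne^{O(m)}.
\]
Stirling inversion gives $(q)_m(q-m)^n=\sum_i\sigma(m,i)G_i$, where $\sigma(m,i)$ are the signed Stirling numbers of the first kind. We have $\sum_i|\sigma(m,i)|x^i=x(x+1)\cdots(x+m-1)$ and $m\le2Q^{k-1}$, so
\[
|(q)_m|\,(m-q)^n\le Q^{(k-1)m}q^ne^{O(m)}.
\]
On the other hand, $m-q\ge q/v$ and
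\[
|(q)_m|\ge\tfrac14(Q-1)!\,(m-Q-1)!\ge Q^me^{-O(m)}.
\]
Combining these bounds gives $v^{-n}\le Q^{(k-2)m}e^{O(m)}$. Since $m=o(\Delta)$, taking logarithms yields
\[
(1+v-o(1))\Delta\le(k-2)m\log Q+O(m)=(1-\varepsilon+o(1))(1+v)\Delta,
\]
which is false for large $\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We finish with four questions that our results leave open.

\subsubsection*{Are graphs extremal?}
Theorem~\ref{thm:all} does not reach the constant $4.25$ known for graphs~\cite{BR}. It would be interesting to know whether $\rho_2(\Delta)$ is attained, exactly or asymptotically, by graphs. For the independence polynomial the corresponding statement is true~\cite{BB}.

\subsubsection*{Real zeros}
By Theorems~\ref{thm:main} and~\ref{thm:real}, the largest real zero lies between $W(1/e)-o(1)$ and $1+o(1)$ times $\Delta/((k-2)\log\Delta)$. We have not determined the constant. Theorem~\ref{thm:criterion} depends only on $|q|$, so improving the upper bound on the positive axis would need an argument sensitive to signs.

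\subsubsection*{Linear hypergraphs}
Two edges of $B(m,n)$ can share $k-1$ vertices. How large can the chromatic zeros be if any two edges share at most one vertex? The analogous question for the independence polynomial is raised in~\cite{BB}.

\subsubsection*{The constant term}
We do not know whether the term $O_k(1)$ in Theorem~\ref{thm:main} converges, or whether $B(\Delta,\Delta)$ is extremal to that precision.

\end{document}
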